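\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Photos}{{\tt Photos}}
\newcommand{\dL}{d\mathrm{Lips}}

\title{Exact \Photos-type emission kernel from Born amplitudes\\ in case of four fermion final states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many simulation chains rely on programs which add bremsstrahlung photons to
previously generated events, and the approximations of these programs enter the
systematic errors of measurements. For four-lepton final states \Photos{} was
found to differ from the matrix element by a few percent in the hard photon
region. It could not keep the $Z$ peak and all interferences together, and for
slow $\tau$ leptons it needed an empirical factor. We show that these
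ambiguities can be removed with Born level information only. The complete tree
amplitude for final state emission equals a finite sum of eikonal factors times
Born diagrams. Each vertex contributes an average, with positive weights, over
three real, on-shell, momentum conserving configurations. The identity holds for
any photon energy and lepton masses, and includes singly resonant diagrams and
identical leptons. It implies that a sum of eikonal densities bounds the exact
distribution everywhere. The resulting algorithm has unit Jacobian, no resonance
window and a rejection weight which never exceeds one. Its single photon events
follow the matrix element exactly, for every observable. An exact kernel with
bounded weight is also given for $\gamma\gamma\to l^+l^-\gamma$, in the limit of
massless leptons. The results are analytic and no simulation is reported.
\end{abstract}

\tableofcontents

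%==================================
\section{Introduction}
\label{sec:intro}
%==================================
A measurement with charged leptons can be compared with theory only after photon
radiation has been passed through the experimental selection. This is often done
in two steps. A host generator provides an event without photons, and a second
program, such as \Photos~\cite{photos}, modifies the event record. The
arrangement is convenient, but its error has to be known for each class of
processes.

For $q\bar q\,(e^+e^-)\to l^+l^-l^+l^-$ and $\gamma\gamma\to l^+l^-$ this error
was evaluated by Kusina and Was~\cite{KW}. They compared the single photon mode
of \Photos{} with {\tt MadGraph} samples restricted to final state radiation
(FSR). For hard non-collinear photons, the normalized invariant mass histograms
differed by up to 3--5\%. This suggested an overall ambiguity near 0.3\%, which
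the authors did not claim for realistic observables. Three difficulties remained.
A $Z$ boson had to be written into the record for pairs within 3~GeV of the peak,
at the cost of the interference between the pairs. For four $\tau$ leptons at
10.5~GeV a discrepancy of a factor of two was cured with a guessed weight. For
$\gamma\gamma$ collisions the differences approached 70\% for the hardest
photons. A dependence on the resonance window was also found in ref.~\cite{GS}.

Exact kernels for programs of this kind have been prepared one decay channel at
a time~\cite{GW,NW}, most recently in refs.~\cite{BBW,AMS}. For four leptons,
exact real emission is available in complete generators, based on
resonance-aware matching~\cite{COR} or on coherent
exponentiation~\cite{CEEX,Price}. They also include virtual corrections and
resummation, which we do not address. In these generators the radiative amplitude
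is a separate input. In ref.~\cite{Price}, for example, the hard remainder is
obtained by calculating that amplitude and subtracting its eikonal part.

Born amplitudes at real momenta are known to determine the radiation in two
situations. For a massless pair produced by one vector current there is the exact
factorization of refs.~\cite{BKJ,Kleiss}. For a general process there is the
Low-Burnett-Kroll theorem, which can be written with shifted momenta~\cite{LBK}.
It gives two terms of the expansion in the photon energy, and near a resonance it
requires this energy to be small compared with the width. Higher terms are not
fixed by the Born amplitude of a generic hard process~\cite{BSS}.%
\footnote{Our result does not contradict ref.~\cite{BSS}. We use the form of the
lepton vertices and the division of the Born amplitude into groups of diagrams.}

Here we obtain a representation through real Born configurations which is exact
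for any number of lepton pairs and any masses. We start from the observation of
Brown, Kowalski and Brodsky~\cite{BKB} that tree level emission can be assigned
to vertices, where it acts as a Lorentz transformation of the legs. For a photon
of definite helicity this gives a Born diagram at complex momenta, as in on-shell
recursion~\cite{BCFW}. Complex momenta cannot be read from an event record. The
new step is to notice that the complex point lies inside a circle of real Born
configurations, and that the amplitude is a quadratic polynomial on the enclosed
disc. It is therefore an average, with positive weights, of values on the circle.
Positivity in turn gives the bound needed for rejection. To our knowledge,
neither this representation nor the bound has been given before.

Section~\ref{sec:details} defines the amplitudes and the kinematics. Results for
four leptons are presented in Sec.~\ref{sec:4l} and those for $\gamma\gamma$
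collisions in Sec.~\ref{sec:gg}. Section~\ref{sec:pheno} explains what an
application requires, and Sec.~\ref{sec:summary} is a summary. The two main
identities are proved in App.~\ref{app:proof} and compared with known matrix
elements in App.~\ref{app:checks}.

%==================================
\section{Details of amplitudes and kinematics used for the kernel}
\label{sec:details}
%==================================
We denote a Born configuration by $\Phi$, and a configuration with one additional
photon by $\Psi$. The photon has momentum $k$ and outgoing polarization vector
$\varepsilon$. The corresponding amplitudes are $A(\Phi)$ and $M(\Psi)$. The
symbol $\|\cdot\|^2$ includes the sum over lepton spins and the average over
initial states, and
\begin{equation}
B=\|A\|^2,\qquad R=\sum_{\varepsilon}\|M\|^2 .
\end{equation}
The sign of the lepton charge is absorbed in $e$, with $e^2=4\pi\alpha$. Flux and
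symmetry factors are common to $\Phi$ and $\Psi$ and are omitted.

%++++++++++++++++++
\subsection{$q\bar q\to l^+l^-l^+l^-(\gamma)$ process}
\label{sec:def4l}
%++++++++++++++++++
The amplitude $A$ contains all tree diagrams. The amplitude $M$ is obtained by
attaching the photon to the lepton lines in all possible ways, internal
propagators included. This is the gauge invariant FSR subset used as the
reference in~\cite{KW}. The quarks may be replaced by leptons of a flavor absent
from the final state. The final leptons are massive.

Only two properties of the Born diagrams will be used.
\begin{enumerate}
\item Removing any vertex of a final state lepton line splits the diagram into
three pieces. One, the parent, contains the incoming particles. The other two
end in sets $I$ and $J$ of final leptons.
\item The boson at such a vertex is neutral. It couples through $\gamma^\mu g$
or through $g$, where $g=g_LP_L+g_RP_R$ has constant coefficients.
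\end{enumerate}
Boson propagators may have any covariant form, with fixed or running widths. The
number $n$ of leptons is arbitrary.

We call the unordered pair $c=\{I,J\}$ a channel. Let $A_c$ be the sum of the
Born diagrams which contain a vertex of channel $c$, with their Fermi signs, and
let $B_c=\|A_c\|^2$. A diagram with several lepton vertices enters several $A_c$.
The set $I$ has total momentum $p_I$, invariant mass $m_I$ and lepton number
$Q_I$, and similarly for $J$.

We use light-front variables~\cite{LF}, with the photon as the reference
direction. Take real vectors $e_1,e_2$ with $e_i\cdot k=0$ and
$e_i\cdot e_j=-\delta_{ij}$. They span the transverse plane, in which
$|b|^2=-b^2$. Let $p_\perp$ be the projection of $p$ on this plane. For a
transverse vector $b$ define
\begin{equation}
v(p)=\frac{p_\perp}{k\cdot p},\qquad
L_b\,p=p+(k\cdot p)\,b-(b\cdot p)\,k-\tfrac12b^2(k\cdot p)\,k,\qquad
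D_b=1+\tfrac12\slashed b\slashed k .
\label{eq:L}
\end{equation}
The Lorentz transformation $L_b$ leaves $k$ unchanged and shifts every $v(p)$ by
$b$. Its spinor representation is $D_b$, and $D_bD_{b'}=D_{b+b'}$. For leptons
($+$) and antileptons ($-$) we take the Kleiss-Stirling spinors~\cite{KS} with
auxiliary vector $k$,
\begin{equation}
u_\pm(p,\lambda)=\frac{(\slashed p\pm m)\,\xi_\lambda}{\sqrt{2k\cdot p}},\qquad
\slashed k\,\xi_\lambda=0,\qquad\text{so that}\qquad
u_\pm(L_bp,\lambda)=D_b\,u_\pm(p,\lambda).
\label{eq:spinors}
\end{equation}
The quantities $B$, $B_c$ and $R$ do not depend on this choice.

For a given $\Psi$ and channel $c$ put
\begin{equation}
P=p_I+p_J+k,\qquad \kappa=k\cdot P,\qquad z_{I,J}=\frac{k\cdot p_{I,J}}{\kappa},
\qquad \Delta=v(p_I)-v(p_J).
\end{equation}
Then $z_I+z_J=1$ and $v(P)=z_Iv(p_I)+z_Jv(p_J)$. We ignore the set $\Delta=0$,
which has measure zero. The vector $p_I/(k\cdot p_I)-p_J/(k\cdot p_J)$ is
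orthogonal to $k$, so its square is $-|\Delta|^2$. It follows that
\begin{equation}
(p_I+p_J)^2=\frac{m_I^2}{z_I}+\frac{m_J^2}{z_J}+z_Iz_J\kappa^2|\Delta|^2 .
\label{eq:mass}
\end{equation}
We define
\begin{equation}
T^2=P^2-\frac{m_I^2}{z_I}-\frac{m_J^2}{z_J}=z_Iz_J\kappa^2|\Delta|^2+2\kappa,
\qquad r=\sqrt{1-\frac{2\kappa}{T^2}}\in(0,1).
\label{eq:r}
\end{equation}

The photon can now be absorbed into the channel. Let $\tilde\Delta$ be the vector
$\Delta/r$ rotated by an angle $\phi$ in the transverse plane, and let
$\delta=\tilde\Delta-\Delta$. Remove the photon and transform the leptons as
\begin{equation}
p\to L_{z_J\delta}\,p\quad\text{in } I,\qquad\quad
p\to L_{-z_I\delta}\,p\quad\text{in } J,
\label{eq:map}
\end{equation}
leaving all other particles unchanged. The new total $\tilde p_I+\tilde p_J$ has
the same transverse part and the same product with $k$ as $P$. Hence the two can
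differ only by a multiple of $k$. They also have the same square, by
eq.~\eqref{eq:mass} and $z_Iz_J\kappa^2|\tilde\Delta|^2=T^2$, so they are equal.
We have thus obtained a circle of physical Born configurations $\Phi_c(\phi)$.

Three of them, $\Phi_{cj}=\Phi_c(\phi_j)$ with $j=0,\pm$, will be needed. Their
angles and weights are
\begin{equation}
\phi_0=0,\quad \phi_\pm=\pm\arccos\frac{r-1}{2},\qquad
w_0=\frac{1+r}{3-r},\quad w_\pm=\frac{1-r}{3-r}.
\label{eq:w}
\end{equation}
The weights are positive and sum to one. They depend on the channel through $r$.
Finally, the eikonal current of the vertex is built from the Born momenta,
\begin{equation}
\mathcal J_c=Q_I\frac{\tilde p_I}{k\cdot\tilde p_I}+Q_J\frac{\tilde p_J}{k\cdot\tilde p_J}
-(Q_I+Q_J)\frac{P}{k\cdot P}.
\label{eq:J}
\end{equation}
It is orthogonal to $k$, and its transverse part is $\eta\tilde\Delta$ with
$\eta=Q_Iz_J-Q_Jz_I$.

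%++++++++++++++++++
\subsection{$\gamma\gamma\to l^+l^-(\gamma)$ process}
\label{sec:defgg}
%++++++++++++++++++
This process has a spacelike lepton propagator and violates property 1, so it is
treated separately. Here we neglect the lepton mass. This is appropriate for the
non-collinear region tested in ref.~\cite{KW}.

Let $k_1,k_2$ be the incoming photons, $k_3=k$, and $p_1,p_2$ the leptons.
Crossing the $e^+e^-\to3\gamma$ result of ref.~\cite{BKDGW} gives
\begin{equation}
R=2e^6\,(p_1\cdot p_2)\,\frac{\sum_{i=1}^3a_ib_i(a_i^2+b_i^2)}{\prod_{i=1}^3a_ib_i},
\qquad a_i=p_1\cdot k_i,\quad b_i=p_2\cdot k_i .
\label{eq:Rgg}
\end{equation}
In the collision frame lepton $i$ has energy $x_i\sqrt s/2$ and polar angle
$\theta_i$, and the angle between the leptons is $\theta_{12}$. We write
\begin{equation}
y_i=\frac{2p_i\cdot k}{s},\quad S_i=\sin^2\frac{\theta_i}{2},\quad
C_i=\cos^2\frac{\theta_i}{2},\quad \rho=\sin^2\frac{\theta_{12}}{2},\quad
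t_i=\frac{S_i}{C_i}+\frac{C_i}{S_i}.
\end{equation}
A Born event with its axis along lepton $i$ has $B=2e^4t_i$. Momentum
conservation gives $y_1=1-x_2$, $y_2=1-x_1$ and $y_1y_2=x_1x_2(1-\rho)$.
Equation~\eqref{eq:Rgg} then becomes $R=4e^6G/(s\,y_1y_2)$, where
\begin{equation}
G=\frac{\rho\,(x_1^2S_1^2+x_2^2S_2^2)}{C_1C_2}
+\frac{\rho\,(x_1^2C_1^2+x_2^2C_2^2)}{S_1S_2}
+\frac{\rho(1-\rho)(y_1^2+y_2^2)}{S_1C_1S_2C_2}.
\label{eq:G}
\end{equation}

%==================================
\section{Results}
\label{sec:results}
%==================================
We first give the formulae and the algorithm common to all four-lepton processes.
We then apply them to the three final states studied in ref.~\cite{KW}, and
finally turn to $\gamma\gamma$ collisions.

%++++++++++++++++++
\subsection{Case of four lepton final states}
\label{sec:4l}
%++++++++++++++++++
Our main result is the following identity. For every process with properties 1
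and 2, every photon momentum and polarization, and all lepton spins,
\begin{equation}
\boxed{\;M(\Psi)=e\sum_c\sum_{j=0,\pm}w_j\;
\big[\varepsilon\cdot\mathcal J_c(\Phi_{cj},k)\big]\;A_c(\Phi_{cj})\;}
\label{eq:main}
\end{equation}
Each term has the form of a soft photon approximation and is invariant under
$\varepsilon\to\varepsilon+\lambda k$, but there is no remainder. For $k\to0$ we
have $w_0\to1$. The currents of the internal lines then cancel between
neighboring vertices, and the usual eikonal factor is recovered.

The phase space factorizes too. For fixed $c$ and $j$, the map
$\Psi\mapsto(\Phi_{cj},k)$ is one-to-one onto the region $2\kappa<T^2$, and
\begin{equation}
\dL_{n+1}(\Psi)=\dL_n(\Phi_{cj})\,[dk],\qquad [dk]=\frac{d^3k}{(2\pi)^32k^0}.
\label{eq:ps}
\end{equation}
The right-hand side is the measure of the \Photos{} tangent space~\cite{NW}, here
with Jacobian equal to one. Equations~\eqref{eq:main} and~\eqref{eq:ps} are
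proved in App.~\ref{app:proof}.

Now choose any constants $\pi_c>0$ with $\sum_c\pi_c=1$.
Equation~\eqref{eq:main} expresses $M$ as the average of
$e(\varepsilon\cdot\mathcal J_c)A_c/\pi_c$ with probabilities $\pi_cw_j$. The
squared norm of an average does not exceed the average of the squared norms.
Since $\sum_\varepsilon|\varepsilon\cdot\mathcal J_c|^2=-\mathcal J_c^2$, we find
\begin{equation}
R(\Psi)\le\hat R(\Psi)\equiv e^2\sum_{c,j}\frac{w_j}{\pi_c}\,
\big[-\mathcal J_c^2(\Phi_{cj},k)\big]\,B_c(\Phi_{cj})
\label{eq:bound}
\end{equation}
over the whole phase space. The constant in this bound cannot be lowered in
general, because for a process with one channel $R/\hat R\to1$ as $k\to0$.

The density $\hat R$ can be generated directly from Born events. For photon
energies $E_{\min}<k^0<\sqrt s/2$ in the collision frame, the standard integral of
the eikonal factor gives the crude rates
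\begin{equation}
N_c(\Phi)=\frac{B_c}{\pi_cB}\int[dk]\,e^2(-\mathcal J_c^2)
=\frac{B_c}{\pi_cB}\,\frac\alpha\pi
\left(\frac1{\beta_c}\ln\frac{1+\beta_c}{1-\beta_c}-2\right)\ln\frac{\sqrt s}{2E_{\min}} .
\label{eq:N}
\end{equation}
Here $\beta_c$ is the relative velocity of the two charged legs in
eq.~\eqref{eq:J}. We put $N=\sum_cN_c$. It is finite for almost every $\Phi$,
since $B$ is real analytic and not identically zero. Let $\Theta(\Psi)\in\{0,1\}$
describe any selection which includes the condition $k^0>E_{\min}$. The algorithm
is as follows.
\begin{enumerate}
\item Read a Born event $\Phi$, calculate $N$, and choose an integer $K\ge N$.
Construct $K$ independent candidates from $\Phi$ by steps 2--4.
\item Choose a channel with probability $N_c/N$. Generate $k$ with density
proportional to $(-\mathcal J_c^2)[dk]$. If $2\kappa\ge T^2$, give the candidate
the weight $W=0$ and skip steps 3 and 4.
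\item Choose $j$ with probability $w_j$. Take $\tilde\Delta$ from the Born
momenta, rotate it by $-\phi_j$ and multiply it by $r$ to obtain $\Delta$. Invert
eq.~\eqref{eq:map} to obtain $\Psi$.
\item Calculate $W=\Theta R/\hat R$ from eqs.~\eqref{eq:main}
and~\eqref{eq:bound}. This weight lies in $[0,1]$.
\item Accept each candidate with probability $NW/K$ and write it out with weight
one. If $\nu$ candidates were accepted, keep $\Phi$ with weight $1-\nu$.
\end{enumerate}
For $N\le1$ we may take $K=1$. The procedure then has the form of the single
photon mode of \Photos: the event is either replaced or left unchanged. The case
$K>1$ is discussed in Sec.~\ref{sec:pheno}.

The accepted events have exactly the distribution $\Theta R\,\dL_{n+1}$, including
its normalization. To see this, take any bounded observable $F(\Psi)$. For a given
$\Phi$, the expected sum of $F$ over accepted candidates is $N$ times the mean of
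$WF$ for one candidate. Integration over the Born sample gives
\begin{align}
\int\dL_n\,B\sum_c\frac{B_c}{\pi_cB}\int\limits_{2\kappa<T^2}[dk]\,
e^2(-\mathcal J_c^2)\sum_jw_j\,WF
&=\int\dL_{n+1}\,\hat R\,WF\nonumber\\
&=\int\dL_{n+1}\,\Theta R\,F,
\label{eq:exact}
\end{align}
where eq.~\eqref{eq:ps} was used in each term. For this algorithm, the differences
measured in ref.~\cite{KW} therefore vanish up to statistical fluctuations. The
same is true for multidimensional distributions and for any acceptance cuts.

%%%%%%%%%%%%%%%%%
\subsubsection{$q\bar q\to\mu^+\mu^-\tau^+\tau^-(\gamma)$}
%%%%%%%%%%%%%%%%%
There are ten channels. Two are the decays $Z/\gamma^*\to l^+l^-$. Four describe
a virtual lepton which emits the pair of the other flavor. In the last four, the
$s$-channel boson produces a final lepton together with that virtual lepton.

The map~\eqref{eq:map} preserves the virtuality of every propagator in $A_c$. The
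parent piece is untouched, and each of the other two is Lorentz transformed as a
whole. In the doubly resonant diagrams, the muon channel thus has its boson
propagators at $m^2_{\mu\mu\gamma}$ and $m^2_{\tau\tau}$. The $\tau$ channel has
them at $m^2_{\mu\mu}$ and $m^2_{\tau\tau\gamma}$. Equation~\eqref{eq:main} adds
the two coherently, so the $Z$ peaks and the interference are present together.
For $k^0\ll\sqrt s$ this is the known resonant soft current~\cite{FKM,CEEX}, which
eq.~\eqref{eq:main} extends to the end of the spectrum.

No decision is taken on whether a pair is resonant. The same algorithm applies at
125, 150 and 240~GeV, that is on both sides of the $ZZ$ threshold.

%%%%%%%%%%%%%%%%%
\subsubsection{$q\bar q\to\mu^+\mu^-\mu^+\mu^-(\gamma)$}
%%%%%%%%%%%%%%%%%
The three classes now contain $4+8+4=16$ channels. No single recoil prescription
is required to preserve the resonances of both pairings. Each pairing is evaluated
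at its own Born points, and the spinors~\eqref{eq:spinors} fix the relative
phases. The interference between the pairings is therefore exact as well.

If channels related by an exchange of identical muons are given equal $\pi_c$, the
algorithm is symmetric under that exchange. The ordering bias and the migration
from the $Z$ peak to its side bands, both seen in ref.~\cite{KW}, are absent.

%%%%%%%%%%%%%%%%%
\subsubsection{$q\bar q\to\tau^+\tau^-\tau^+\tau^-(\gamma)$ near threshold}
%%%%%%%%%%%%%%%%%
No mass was neglected in eq.~\eqref{eq:main}. The additional factor
$(1-4m_\tau/\sqrt s-E_\gamma/\sqrt s)^2$ of ref.~\cite{KW} is thus not needed. It
is instructive to see what softens the spectrum in its place.

As shown in App.~\ref{app:real}, the Born amplitude on the circle has only three
harmonics, $A_c(\Phi_c(\phi))=\sum_{\ell=-1}^{1}A_c^{(\ell)}e^{i\ell\phi}$. For
the circular polarizations $\sigma=\pm1$ defined there, the contribution of
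channel $c$ to eq.~\eqref{eq:main} is
\begin{equation}
M_c^\sigma=-\frac{e\,\eta\,|\tilde\Delta|}{\sqrt2}\sum_{\ell=-1}^{1}r^{1+\sigma\ell}A_c^{(\ell)} .
\label{eq:harm}
\end{equation}
A hard photon therefore only damps the harmonics by powers of $r$. Let
$\langle\cdot\rangle$ be the average over the azimuth of $\Delta$, on a fixed
circle. It removes the products of different harmonics, and gives
\begin{equation}
\Big\langle\sum_\sigma\|M_c^\sigma\|^2\Big\rangle
=e^2(-\mathcal J_c^2)\,\langle B_c\rangle\Big(1-x+\frac f2x^2\Big),
\qquad x=1-r^2=\frac{E_\gamma}{E_{\max}} .
\label{eq:damp}
\end{equation}
Here $f\in[0,1]$ is the fraction of $\langle B_c\rangle$ carried by $\ell=\pm1$.
In the rest frame of $P$ the endpoint is
\begin{equation}
E_{\max}=\frac{T^2}{2\sqrt{P^2}}\le\frac{P^2-(m_I+m_J)^2}{2\sqrt{P^2}} .
\end{equation}
For any masses and couplings, the suppression of a channel relative to its Born
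eikonal lies between $1-x$ and $1-x+x^2/2$. The endpoint depends on the channel,
on the Born event and on the photon direction. A factor built from $E_\gamma$ and
$\sqrt s$ alone does not follow these dependences.

%++++++++++++++++++
\subsection{Case of $\gamma\gamma\to l^+l^-(\gamma)$}
\label{sec:gg}
%++++++++++++++++++
Here the matrix element is short, and what is needed is a bound which stays valid
in the forward peaks. We show that
\begin{equation}
G\le6\,(t_1+t_2)
\label{eq:ggbound}
\end{equation}
over the whole phase space.

From $\cos\theta_{12}\ge\cos(\theta_1+\theta_2)$ we have
$\rho\le(\sqrt{S_1C_2}+\sqrt{S_2C_1})^2\le2(S_1C_2+S_2C_1)$. Since $S_i,C_i\le1$,
the first two terms of eq.~\eqref{eq:G} sum to at most
$2(x_1^2+x_2^2)(t_1+t_2)$. The sines of angles between lines obey the triangle
inequality $\sin\theta_{12}\le\sin\theta_1+\sin\theta_2$, which gives
$\rho(1-\rho)\le2(S_1C_1+S_2C_2)$. As $1/(S_iC_i)\le2t_i$, the third term is at
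most $4(y_1^2+y_2^2)(t_1+t_2)$. Altogether
\begin{equation}
G\le2\big[(1-y_1)^2+(1-y_2)^2+2y_1^2+2y_2^2\big](t_1+t_2).
\end{equation}
The bracket is convex on the triangle $y_i\ge0$, $y_1+y_2\le1$. Its values at the
corners are 2, 3 and 3, which proves eq.~\eqref{eq:ggbound}.

For the generation we use the construction of ref.~\cite{Kleiss}. Lepton $i$ keeps
its Born direction $\Omega_i$, the energies follow from $y_1$ and $y_2$, and the
event plane has a uniform azimuth $\phi$ around $\Omega_i$. Then
$\dL_3=\dL_2(\Omega_i)\,s\,dy_1dy_2\,d\phi/(32\pi^3)$. For each of the two channels
$i=1,2$ we take the crude density and the weight
\begin{equation}
dN_i=\frac{3\alpha}{\pi}\frac{dy_1}{y_1}\frac{dy_2}{y_2}\frac{d\phi}{2\pi},
\qquad W=\frac{\Theta\,G}{6\,(t_1+t_2)}\le1 .
\end{equation}
The variables are generated in $y_0<y_{1,2}<1$, where $y_0$ lies below the values
allowed by $\Theta$, and $W=0$ if $y_1+y_2>1$. The total crude rate is
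$N=(6\alpha/\pi)\ln^2y_0$, and steps 1 and 5 are unchanged. The two channels
together produce the density
\begin{equation}
2e^4(t_1+t_2)\,W\,\frac{3\alpha}{\pi}\frac{dy_1dy_2}{y_1y_2}\frac{d\phi}{2\pi}\,\dL_2
=\Theta R\,\dL_3 .
\end{equation}
This includes the hardest photons, for which the 70\% difference was found. The
Born axis is always the direction of one of the final leptons. A symmetric
rapidity cut in the collision frame can thus be applied to the Born sample without
being widened.

%==================================
\section{Usage for phenomenology}
\label{sec:pheno}
%==================================
The algorithm of Sec.~\ref{sec:4l} acts on an event record and leaves the initial
state unchanged. Unlike the default \Photos{} kernel, it needs the incoming
particles and a routine for the Born diagrams. One weight requires three
evaluations of each $A_c$, and no five-body amplitude. The parent piece is never
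modified in the derivation, so it may contain jets, anomalous couplings or loops.
Equation~\eqref{eq:main} therefore also gives the FSR amplitude for $H\to4l$, for
$gg\to4l$ and for final states with more lepton pairs.

Equation~\eqref{eq:exact} assumes that the input events follow $B$, and that they
cover all points $\Phi_{cj}$ of the selected configurations. A Born sample without
cuts does so, and its cross section is finite for massive leptons. If generation
cuts are present, the output density is multiplied by the fraction of $\hat R$
which comes from the points passing them.

The constants $\pi_c$ do not affect the distribution of radiative events. If $n_c$
is the sample average of $\pi_cN_c$, the mean crude rate is smallest for
$\pi_c\propto\sqrt{n_c}$, and then equals $(\sum_c\sqrt{n_c})^2$. The ratio $B_c/B$
can be large where Born diagrams cancel, for instance for a very light lepton pair.
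More candidates are needed there. We have not measured this cost.

Radiative events always have weight one. The photonless event receives a negative
weight if $\nu\ge2$. Equation~\eqref{eq:exact} uses only the individual acceptance
probabilities, so this can be suppressed by the standard method of systematic
sampling. Place intervals of lengths $NW/K$ end to end, starting at zero. Draw $U$
uniformly in $[0,1)$ and accept the candidates whose intervals contain one of the
points $U,U+1,\dots$ Then $\nu\ge2$ requires $\sum W>K/N$. Let $\bar\nu$ be the
mean of $\nu$ for the given Born event. Because $0\le W\le1$, the mean of
$e^{\lambda W}$ is at most $\exp[(e^\lambda-1)\bar\nu/N]$. For $\bar\nu<1$,
Markov's inequality with $e^\lambda=1/\bar\nu$ gives
\begin{equation}
\mathrm{Prob}(\nu\ge2)\le\big(\bar\nu\,e^{1-\bar\nu}\big)^{K/N},
\end{equation}
which falls exponentially with $K$. For events with $\bar\nu>1$ negative weights
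remain, as is usual at fixed order.

In the language of exponentiation~\cite{YFS,CEEX}, eq.~\eqref{eq:main} defines an
eikonal term whose tree level single photon remainder $\hat\beta_1$ is zero. This
provides, for real emission, the separation which ref.~\cite{KW} named as the
preferred basis of a matching scheme. It is not a complete next-to-leading order
matching. As in \Photos, the photonless rate is fixed by unitarity, so the
remaining virtual corrections must be supplied separately. The same holds for
initial state radiation and its interference with FSR. We make no claim on the
accuracy of an iterated, multi-photon version of the algorithm.

%==================================
\section{Summary}
\label{sec:summary}
%==================================
We have studied whether photons can be added to four-lepton events without the
ambiguities found in ref.~\cite{KW}. For single photon final state radiation the
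answer is positive. The complete amplitude is the sum~\eqref{eq:main} of eikonal
factors times Born diagrams, taken at three physical configurations per channel.
The weights are positive, which leads to the bound~\eqref{eq:bound} and to a
rejection algorithm with no empirical maximum weight.

The agreement to a few percent in one-dimensional histograms is replaced by
equality of the fully differential distributions. The resonance window, the
ordering of identical leptons and the empirical $\tau$ mass factor are no longer
needed. Exact factorization into real Born configurations, previously known for a
massless pair from one current, now covers massive leptons and cascades with
virtual leptons.

For $\gamma\gamma\to l^+l^-\gamma$ we have obtained an exact kernel with a bounded
weight, but only with the lepton mass neglected. Both algorithms remain to be
implemented. The estimates of ref.~\cite{KW} continue to apply to the version of
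\Photos{} tested there.

\appendix
%==================================
\section{Details on the amplitude and phase space identities}
\label{app:proof}
%==================================
Both sides of eq.~\eqref{eq:main} are linear in $\varepsilon$ and vanish for
$\varepsilon=k$. We may therefore take $\varepsilon$ in the transverse plane.

\subsection{Assignment of the photon to vertices}
This step is the decomposition of ref.~\cite{BKB}, repeated for completeness. With
momenta directed along the fermion arrow, define
\begin{equation}
S(q)=\frac1{\slashed q-m},\qquad
O(q)=\varepsilon\cdot v(q)+\frac{\slashed\varepsilon\slashed k}{2k\cdot q}=O(q+k).
\end{equation}
Attaching the photon inserts $e\slashed\varepsilon$ and one more propagator $S$.
The three possible insertions are
\begin{align}
\bar u_+(p)\,\slashed\varepsilon\,S(p+k)&=\bar u_+(p)\,O(p),\nonumber\\
S(-p-k)\,\slashed\varepsilon\,u_-(p)&=-O(-p)\,u_-(p),\label{eq:ins}\\
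S(q)\,\slashed\varepsilon\,S(q+k)&=S(q)\,O(q)-O(q)\,S(q+k).\nonumber
\end{align}
The first two follow from the Dirac equation. Multiplied by the inverse
propagators, the third reads $\slashed\varepsilon=[O,\slashed q]+O\slashed k$. This
holds because
$[\slashed\varepsilon\slashed k,\slashed q]=2(k\cdot q)\slashed\varepsilon-2(\varepsilon\cdot q)\slashed k$.

Every term on the right of eq.~\eqref{eq:ins} has the propagators of a Born
diagram. The factor $O$ stands next to one vertex, and the momentum $k$ leaves the
diagram at that vertex. Collecting the two terms of each vertex, we find that $M/e$
is the sum, over Born diagrams and their lepton vertices, of
\begin{equation}
X=\bar\chi\,\big[O(q_o)\,\Gamma-\Gamma\,O(q_i)\big]\,\psi .
\label{eq:X}
\end{equation}
Here $q_o$ and $q_i$ are the fermion momenta leaving and entering the vertex, and
$\Gamma=\slashed a\,g$ (or $a\,g$ for a scalar boson). The objects $\bar\chi$,
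$\psi$ and $a$ are the three pieces of the diagram, with their propagators. The
parent carries the momentum $P$, and the other two carry $p_I$ and $p_J$. None of
them is assumed to be on shell.

\subsection{One vertex as a Born diagram at complex momenta}
Apply the transformation~\eqref{eq:map}, for the moment with arbitrary $\delta$,
and keep the parent fixed. By covariance and eq.~\eqref{eq:spinors}, the pieces
change as $\bar\chi\to\bar\chi D_{-b_o}$, $\psi\to D_{b_i}\psi$ and
$\Gamma\to D_{b_a}\Gamma D_{-b_a}$. Up to the exchange of $I$ and $J$ there are
three cases:
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$(Q_I,Q_J)$ & $q_o$ & $q_i$ & $b_o$ & $b_i$ & $b_a$ & $\eta$\\
\midrule
$(1,-1)$ & $p_I$ & $-p_J$ & $z_J\delta$ & $-z_I\delta$ & $0$ & $1$\\
$(1,0)$ & $p_I$ & $P$ & $z_J\delta$ & $0$ & $-z_I\delta$ & $z_J$\\
$(-1,0)$ & $-P$ & $-p_I$ & $0$ & $z_J\delta$ & $-z_I\delta$ & $-z_J$\\
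\bottomrule
\end{tabular}
\end{center}
In each row
\begin{equation}
v(q_o)-v(q_i)=\eta\Delta,\qquad
(k\cdot q_o)(b_o-b_a)=(k\cdot q_i)(b_i-b_a)=\frac{z_Iz_J\kappa}{\eta}\,\delta\equiv h .
\label{eq:h}
\end{equation}
The transformed diagram is therefore
\begin{equation}
V(\delta)=\bar\chi\,D_{b_a-b_o}\Gamma D_{b_i-b_a}\psi
=\bar\chi\left(1-\frac{\slashed h\slashed k}{2k\cdot q_o}\right)\Gamma
\left(1+\frac{\slashed h\slashed k}{2k\cdot q_i}\right)\psi .
\label{eq:V}
\end{equation}
For $\delta=\tilde\Delta-\Delta$ this is the value of the Born diagram at
$\Phi_c(\phi)$. As a polynomial, $V$ is also defined for complex transverse
$\delta$. Its quadratic part is proportional to $\delta^2$, because
\begin{equation}
\slashed h\slashed k\,\slashed a\,\slashed h\slashed k=2(k\cdot a)\,h^2\,\slashed k,
\qquad \slashed h\slashed k\,\slashed h\slashed k=0,
\label{eq:quad}
\end{equation}
and $g$ commutes with $\slashed h\slashed k$.

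Choose $e_1$ along $\Delta$, and let $\varepsilon_\sigma=(e_1+i\sigma e_2)/\sqrt2$
with $\sigma=\pm1$. Then $\varepsilon_\sigma^2=0$,
$\varepsilon_+\cdot\varepsilon_-=-1$ and
$\varepsilon_\sigma\cdot\Delta=-|\Delta|/\sqrt2$. For
$h=-\varepsilon_\sigma/(\eta\,\varepsilon_\sigma\cdot\Delta)$ the quadratic part of
eq.~\eqref{eq:V} vanishes. Comparison with eq.~\eqref{eq:X}, using
eq.~\eqref{eq:h}, gives for $\varepsilon=\varepsilon_\sigma$
\begin{equation}
X=\eta\,(\varepsilon_\sigma\cdot\Delta)\,V(\delta_*),\qquad
\delta_*=\frac{\sqrt2\,\varepsilon_\sigma}{z_Iz_J\kappa|\Delta|}.
\label{eq:complex}
\end{equation}

\subsection{Return to real momenta}
\label{app:real}
For complex $\zeta\ne0$ define
\begin{equation}
\tilde\Delta(\zeta)=\frac{|\Delta|}{\sqrt2\,r}
\big(\zeta^{-1}\varepsilon_\sigma+\zeta\,\varepsilon_{-\sigma}\big),\qquad
H(\zeta)=\eta\,\big[\varepsilon_\sigma\cdot\tilde\Delta(\zeta)\big]\,
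V\big(\tilde\Delta(\zeta)-\Delta\big).
\end{equation}
The function $H$ has three properties.
\begin{enumerate}
\item For $\zeta=e^{i\sigma\phi}$, the vector $\tilde\Delta(\zeta)$ is $\Delta/r$
rotated by $\phi$. Hence $H$ equals $\varepsilon_\sigma\cdot\mathcal J_c$ times the
Born diagram, both taken at the real point $\Phi_c(\phi)$.
\item $H$ is a polynomial of degree at most two. Indeed,
$\tilde\Delta(\zeta)^2=-|\Delta|^2/r^2$ is constant. Thus both
$\delta=\tilde\Delta(\zeta)-\Delta$ and $\delta^2$ contain only the powers
$\zeta^{-1}$, $1$ and $\zeta$. By eqs.~\eqref{eq:V} and~\eqref{eq:quad} the same is
true of $V$. The prefactor is $-\eta|\Delta|\zeta/(\sqrt2r)$.
\item $H(r)=X$. Indeed, eq.~\eqref{eq:r} gives
$r^{-2}-1=2/(z_Iz_J\kappa|\Delta|^2)$, so that
\begin{equation}
\tilde\Delta(r)-\Delta=\frac{|\Delta|}{\sqrt2}\,(r^{-2}-1)\,\varepsilon_\sigma=\delta_* .
\end{equation}
Since $\varepsilon_\sigma\cdot\delta_*=0$, the claim is eq.~\eqref{eq:complex}.
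\end{enumerate}
These properties give eq.~\eqref{eq:harm}. The angles~\eqref{eq:w} are symmetric
under $\phi\to-\phi$, and
\begin{align}
\sum_jw_j\cos\phi_j&=\frac{1+r-(1-r)^2}{3-r}=r,\nonumber\\
\sum_jw_j\cos2\phi_j&=\frac{1+r+(1-r)^3-2(1-r)}{3-r}=r^2 .
\end{align}
Together with $\sum_jw_j=1$ this implies%
\footnote{This is the three-point Szeg\H{o} quadrature~\cite{JNT} of the Poisson
integral on the unit disc.}
\begin{equation}
X=H(r)=\sum_jw_j\,H(e^{i\sigma\phi_j}).
\end{equation}
The points $\Phi_{cj}$ and their weights are the same for both values of $\sigma$.
By linearity the relation holds for any $\varepsilon$, and the special choice of
$e_1$ drops out. The points and weights depend on the diagram only through the
channel of the vertex. Summation over diagrams and vertices now gives
eq.~\eqref{eq:main}.

\subsection{Phase space}
At fixed $k$, the measure of one lepton is
$d^3p/(2p^0)=\frac12(k\cdot p)\,d(k\cdot p)\,d^2v(p)$. As variables we take the
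momenta outside $I\cup J$, all products $k\cdot p$, the differences of $v(p)$ within
$I$ and within $J$, the combination $z_Iv(p_I)+z_Jv(p_J)$, and $\Delta$. The
Jacobian depends only on the products $k\cdot p$. The map~\eqref{eq:map} changes no
variable except $\Delta$, and it preserves $m_I$ and $m_J$.

Three of the four momentum conserving delta functions do not involve $\Delta$. They
are the same for $\Psi$ and $\Phi$, because $k\cdot k=0$ and $k_\perp=0$. The
fourth fixes the invariant mass of the channel. By eq.~\eqref{eq:mass}, up to a
common factor it leaves the measures
\begin{equation}
d^2\Delta\;\delta\big(z_Iz_J\kappa^2|\Delta|^2+2\kappa-T^2\big)
\qquad\text{and}\qquad
d^2\tilde\Delta\;\delta\big(z_Iz_J\kappa^2|\tilde\Delta|^2-T^2\big)
\end{equation}
for $\Psi$ and $\Phi$ respectively. For $T^2>2\kappa$ both reduce to
$d\varphi/(2z_Iz_J\kappa^2)$, where $\varphi$ is the azimuth. For $T^2<2\kappa$ the
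first vanishes. The map shifts $\varphi$ by $\phi_j$, which does not depend on
$\varphi$. This proves eq.~\eqref{eq:ps}.

%==================================
\section{Technical comparisons with known matrix elements}
\label{app:checks}
%==================================
We apply eq.~\eqref{eq:damp} to two unpolarized decays, one with a neutral and one
with a charged parent. Each has a single channel and a constant $B$. These checks
are not part of the proof. With $-\mathcal J_c^2=\eta^2T^2/(z_Iz_J\kappa^2)$,
eq.~\eqref{eq:damp} becomes
\begin{equation}
\frac{R}{e^2B}=\eta^2|\Delta|^2+\frac{2\eta^2f}{z_Iz_JT^2}.
\end{equation}
The first term is the eikonal factor of the radiative momenta. The fraction $f$
comes from those light-front helicity amplitudes~\cite{LF} which are linear in the
relative transverse momentum.

For $\gamma^*\to l^-(p_1)\,l^+(p_2)$ with unit coupling, $B=4(s+2m^2)$. The part with
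$\ell=\pm1$ is $4T^2(z_I^2+z_J^2)$. Hence
\begin{equation}
\frac{R}{e^2B}=-\left(\frac{p_1}{k\cdot p_1}-\frac{p_2}{k\cdot p_2}\right)^2
+\frac{2}{s+2m^2}\left(\frac{k\cdot p_1}{k\cdot p_2}+\frac{k\cdot p_2}{k\cdot p_1}\right).
\end{equation}
This is the known result for a vector current, with its full mass
dependence~\cite{DKS}.

Next, let a fermion of momentum $P$ and unit mass decay through a left-handed
current. The products are a massless fermion of momentum $p$ and a neutral vector
boson of mass $\mu$. Then $B=(1-\mu^2)(1+2\mu^2)/\mu^2$. With $z=k\cdot p/k\cdot P$,
the part with $\ell=\pm1$ is $2T^2(1+z^2)/(1-z)$ for transverse bosons and
$T^2(1-z)/\mu^2$ for longitudinal ones. Hence
\begin{equation}
\frac{R}{e^2B}=-\left(\frac{p}{k\cdot p}-\frac{P}{k\cdot P}\right)^2
+\frac{2\,[(1-z)^2+2\mu^2(1+z^2)]}{z\,(1-\mu^2)(1+2\mu^2)}.
\end{equation}
Up to the coupling and color factor, this is the matrix element for
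$t\to bWg$~\cite{CS}.

\end{document}
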